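# BEC and Superfluidity at Finite Particle Number in a Model of Bosons in a Random Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many particles are needed for Bose-Einstein condensation in a one-dimensional Bose glass. In any nonnegative potential, condensation is complete once $N$ exceeds $f^{-1/2}$ by a fixed power of the chemical potential, where $f$ is the Gross-Pitaevskii superfluid fraction. The exact superfluid fraction is then controlled by $f$. For Poisson obstacles we compute the critical particle number, below which a very weak additional random potential destroys the condensate.

## 1. Introduction

A disordered Bose gas can be completely condensed and yet have almost no superfluid component. Könenberg, Moser, Seiringer and Yngvason [1, 2] proved this for bosons on a ring with Poisson distributed obstacles. They found complete Bose-Einstein condensation (BEC) for all parameters, with superfluidity complete in one regime and absent in others. Their analysis sends the particle number $N$ to infinity first. It rests on the estimate of Seiringer, Yngvason and Zagrebnov [3],

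$$1-\frac{N_0}N\le {\rm const.}\,\frac{e_0}{e_1-e_0}\,N^{-1/3}\min\{\gamma^{1/2},\gamma\},\tag{1}$$

where $\gamma$ is the coupling and $e_0,e_1$ are the two lowest mean field eigenvalues. In the glass the gap $e_1-e_0$ is very small, so (1) needs very many particles. As noted in [3], this leaves room for the fragmented condensates predicted in [4]. The superfluid fraction in [1, 2] is also defined by letting $N\to\infty$ before the velocity tends to zero.

In the physical picture, rare barriers act as Josephson junctions [5, 6], which lose coherence when the tunneling energy falls to order $N^{-2}$ [7]. The closest rigorous work on small tunneling concerns a symmetric double well, for which Rougerie and Spehner [8] and Olgiati, Rougerie and Spehner [9] obtain energy asymptotics and reduced number fluctuations. Other rigorous results on disorder treat the Tonks-Girardeau gas [10] and the Kac-Luttinger model [11].

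Here we prove a finite-$N$ version of the theorem of [1] that reaches the scale $N^{-2}$, uniformly in the external potential. We also show that this scale cannot be passed.

## 2. Concepts

Let $\Psi$ be the normalized ground state of $N$ bosons on the ring $\mathbb T=\mathbb R/\mathbb Z$. Let $\Gamma$ be its one-particle density matrix, normalized to trace one, and put $\varrho(x)=\Gamma(x,x)$. The *condensate fraction* is $N_0/N=\|\Gamma\|$.

Let $E(v)$ be the ground state energy when every $\mathrm i\partial_j$ is replaced by $\mathrm i\partial_j+v$. We define the *superfluid fraction* at fixed $N$:

$$\frac{\rho_{\rm s}}\rho=\lim_{v\to0}\frac{E(v)-E(0)}{Nv^2}=\frac1N\inf_S\int\Psi^2\sum_{j=1}^N(1-\partial_jS)^2 .\tag{2}$$

The infimum is over real periodic functions. The second equality is second order perturbation theory, with the first order correction to $\Psi$ written as $\mathrm ivS\Psi$.

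## 3. The Model

For a finite nonnegative measure $V$ on $\mathbb T$ and $c=\gamma/N>0$, let

$$H_n=\sum_{i=1}^n\bigl(-\partial_{z_i}^2+V(z_i)\bigr)+c\sum_{i<j}\delta(z_i-z_j),$$

with ground state energy $E_n$. The model is $H_N$, and we use $H_{N-1}$ with the same $c$.

The ground state $\Psi$ minimizes the energy among all functions, symmetric or not. It is Lipschitz and strictly positive. To see this, divide it by $\exp(\sum_i v_1(z_i)+\sum_{i<j}v_2(z_i-z_j))$, where $v_1''=V-V(\mathbb T)$ and $v_2''=\frac c2(\delta-1)$. The quotient solves an elliptic equation with bounded coefficients.

In the *Poisson model* of [1], $V=\sigma\sum_j\delta(z-z_j^\omega)$ and the obstacles $z_j^\omega$ have density $\nu$. The *standard conditions* are

$$\nu\gg1,\qquad\gamma\gg\nu/(\ln\nu)^2,\qquad\sigma\gg\nu/\bigl(1+\ln(1+\nu^2/\gamma)\bigr).$$

Let $\psi=\psi_\gamma>0$ be the normalized Gross-Pitaevskii (GP) minimizer. Then $\phi=\phi_\gamma=\sqrt\gamma\,\psi$ satisfies

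$$-\phi''+V\phi+\phi^3=\mu\phi,\qquad\int\phi^2=\gamma,$$

with chemical potential $\mu=\mu_\gamma$. By [1, 2], the GP superfluid fraction is

$$f(\gamma)=\Bigl(\int\psi_\gamma^{-2}\Bigr)^{-1}.$$

We fix an auxiliary parameter $0<\eta\le\gamma/2$ and put $\Lambda=2+\mu+\eta^{-1}$.

We shall also use a *weak random background* $W=\sum_{i=1}^Mt_i\chi_i$. Here the $\chi_i$ are the piecewise linear hat functions of the grid $M^{-1}\mathbb Z$, and the $t_i$ are independent and uniform in $[0,\eta]$. Thus $0\le W\le\eta$.

## 4. The Main Results

There is a universal constant $p$ such that statements 1–3 hold for every $V$ and all $N\ge\Lambda^{4p}$. Put

$$\delta=\Lambda^p\Bigl(N^{-1/8}+\frac1{N\sqrt{f(\gamma-\eta)}}\Bigr).$$

**1.** *The depletion of the condensate satisfies*

$$1-\frac{N_0}N\le1-\langle\psi,\Gamma\psi\rangle\le\frac\eta\gamma+\delta .\tag{3}$$

**2.** *The exact superfluid fraction satisfies*

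$$(1-\sqrt\delta)\Bigl(1-\frac\eta\gamma\Bigr)f(\gamma-\eta)\le\frac{\rho_{\rm s}}\rho\le\bigl(1+\Lambda^pN^{-1/4}\bigr)\Bigl(1+\frac\eta\gamma\Bigr)f(\gamma+\eta).\tag{4}$$

**3.** *Suppose that $\phi_{\gamma+2\eta}^2\le\gamma\kappa$ on $k\ge2$ cells of the grid, and that $\int\phi^2_{\gamma+2\eta}\le\gamma\lambda$ over each of the $k$ arcs between these cells. Then, in the potential $V+W$,*

$$\mathbb E_W\frac{N_0}N\le\bigl(1+\Lambda^pN^{-1/4}\bigr)\lambda+2\kappa+3k\Bigl(\frac{M^2N^2\kappa}\eta\Bigr)^{1/4}.\tag{5}$$

**4.** *In the Poisson model let $\nu\to\infty$ and $\sigma/\nu\to\infty$, with $\gamma/\nu^2$ in a compact subset of $(0,\infty)$. Define $N_c$ by*

$$\ln N_c=\frac{\ln\nu\;\ln(\sigma/\nu)}{2\ln(1/q)},\qquad q=1-e^{-\pi\nu/\sqrt\mu}.\tag{6}$$

*Fix $\epsilon>0$ and $a\ge0$, and take $\eta=\nu^{-a}$, $M=\lceil\nu^2\rceil$. With probability tending to one:*

- *If $N\ge N_c^{1+\epsilon}$, then $N_0/N=1-o(1)$ and $\rho_{\rm s}/\rho=N_c^{-2+o(1)}$. This holds for $V$, and uniformly for $V+W$ with any $0\le W\le\eta$.*
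- *If $N_c^{\epsilon}\le N\le N_c^{1-\epsilon}$, then $\mathbb E_W\,N_0/N=o(1)$ in the potential $V+W$.*

In the regime of statement 4, the bound (1) gives no information below $N_c^{6-o(1)}$. Statement 4 lowers this to $N_c^{1+o(1)}$ and shows that the power $f^{-1/2}$ in (3) is optimal. The consequences for the other regimes of [1] are given in Section 11.2.

The heuristic picture is as follows.

- A barrier with conductance $f$ has Josephson energy $Nf$, while the charging energy is about $\gamma/N$. The phase difference across it therefore has variance about $\sqrt{\gamma/(N^2f)}$.
- Near the threshold both energies are of order $1/N$, far below the usual error in $E_N$. The proof reaches this precision by removing one particle from $\Psi$ and putting it back in the state $\psi$.

Below, $P$ denotes a quantity bounded by a universal power of $\Lambda$, which may change from line to line. The constant $p$ is chosen large compared with the finitely many exponents that occur. We write $\varepsilon=N^{-1/4}$ and $\phi_\pm=\phi_{\gamma\pm\eta}$.

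## 5. The Gross-Pitaevskii minimizer

Call $u\ge0$ a subsolution at level $\mu'$ if $-u''+Vu+u^3\le\mu'u$. Call $w>0$ a supersolution if the reverse inequality holds. At equal levels,

$$(w^2(u/w)')'\ge uw(u^2-w^2).$$

Hence $u/w$ has no maximum above one, and $u\le w$. In particular, a subsolution with $\int u^2=\gamma$ requires $\mu'\ge\mu_\gamma$, and a supersolution of this mass requires $\mu'\le\mu_\gamma$. We need three consequences of this standard comparison principle.

First, the constant $\sqrt\mu$ is a supersolution. Thus $\phi''\ge-\mu^{3/2}$, and

$$\gamma\le\sup\phi^2\le\mu,\qquad|\phi'|\le\mu^{3/2}.\tag{7}$$

Second, $\phi_\gamma$ and $\mu_\gamma$ increase with $\gamma$, and for $\gamma'>\gamma$,

$$\gamma'-\gamma\le\mu_{\gamma'}-\mu_\gamma\le\mu_\gamma(\gamma'-\gamma)/\gamma .\tag{8}$$

The upper bound holds because $\sqrt t\,\phi$ is a subsolution at level $t\mu$ for $t\ge1$. For the lower bound, the operator $h_\gamma=-\partial^2+V+\phi_\gamma^2-\mu_\gamma$ is nonnegative with zero mode $\phi_\gamma$. Adding $\langle\phi_{\gamma'},h_\gamma\phi_{\gamma'}\rangle\ge0$ to the same inequality with $\gamma,\gamma'$ exchanged gives

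$$(\mu_{\gamma'}-\mu_\gamma)(\gamma'-\gamma)\ge\int(\phi_{\gamma'}^2-\phi_\gamma^2)^2\ge(\gamma'-\gamma)^2.$$

Third, let $\tilde\phi,\tilde\mu$ belong to $V+W$ with $0\le W\le\eta$. For the potential $V$, the function $\tilde\phi$ is a subsolution at level $\tilde\mu$ and a supersolution at level $\tilde\mu-\eta$. With (8) this gives

$$\mu_\gamma\le\tilde\mu_\gamma\le\mu_\gamma+\eta,\qquad\phi_{\gamma-\eta}\le\tilde\phi_\gamma\le\phi_{\gamma+\eta}.\tag{9}$$

## 6. Energy estimates

### 6.1 Density fluctuations

Let $h=h_\gamma$, $\mathcal T=\sum_ih_i$, $\hat n(x)=a_x^\dagger a_x$ and $K_n=H_n-E_n$. Then

$$H_n=\mathcal T+\Xi+n\mu-\frac{\gamma N}2\int\psi^4,\qquad
\Xi=\frac c2\int\bigl(a_x^{\dagger2}a_x^2-2N\psi^2a_x^\dagger a_x+N^2\psi^4\bigr)dx .$$

We claim that, on symmetric states with $n=N$ or $N-1$,

$$\Xi\ge-\tfrac14\mathcal T-P,\qquad\mathcal T\le P(1+K_n),\qquad\pm\bigl(c\,\hat n(x)-\phi(x)^2\bigr)\le P\varepsilon(1+K_n).\tag{10}$$

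The proof completes a square, as is usual for mean field bosons (cf. [12]). We must avoid using the gap of $h$.

Let $u_k,\lambda_k$ be real eigenfunctions and eigenvalues of $h$. Let $\Pi$ project onto $\lambda_k\le\Omega=C\Lambda^4$, with $C$ large. From $\|u\|_\infty^2\le\|u\|^2+2\|u\|\|u'\|$ and $-\partial^2\le h+\mu$ we obtain

$$\Pi(x,x)\le4\Omega^{1/2},\qquad\sum_{\lambda_k>\Omega}\lambda_k^{-1}u_k(x)^2\le4\Omega^{-1/2}.$$

Split $a_x=b_x+d_x$ into low and high modes. For a normalized state $\Phi$ write $\tau=\langle\mathcal T\rangle$. Then

$$b_x^\dagger b_x\le4\Omega^{1/2}N,\qquad\|d_x\Phi\|^2\le4\Omega^{-1/2}\tau,\qquad\int\|d_x\Phi\|^2dx\le\tau/\Omega .$$

Put $D_x=b_x^\dagger b_x-N\psi(x)^2$ and $\mathcal D=\int\|D_x\Phi\|^2dx$. Expand $a_x^2$ and drop $\|(2b_xd_x+d_x^2)\Phi\|^2$. This gives

$$\langle\Xi\rangle\ge\frac c2\mathcal D-2\gamma\Omega^{1/2}-\frac{\mu\tau}\Omega+2c\,{\rm Re}\!\int\langle D_xb_x\Phi,d_x\Phi\rangle dx+c\,{\rm Re}\!\int\langle b_x^2\Phi,d_x^2\Phi\rangle dx .$$

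Since $D_xb_x=b_x(D_x-\Pi(x,x))$, the first integral term is bounded in modulus by

$$4c\,\Omega^{1/4}N^{1/2}\bigl(\mathcal D^{1/2}+4\Omega^{1/2}\bigr)(\tau/\Omega)^{1/2}\le\frac c4\mathcal D+P+{\rm const.}\,\gamma\Omega^{-1/2}\tau .$$

The last integral equals $\sum_k\langle\sum_ld_l^\dagger\xi_{kl},d_k\Phi\rangle$, where $\xi_{kl}=\int u_ku_l\,b_x^2\Phi\,dx$ and $k,l$ run over the high modes. Let $\mathcal N_>$ count the particles in these modes. The commutation relations and Bessel's inequality give

$$\Bigl\|\sum_ld_l^\dagger\xi_{kl}\Bigr\|^2\le\sum_l\langle\xi_{kl},(1+\mathcal N_>)\xi_{kl}\rangle\le16\,\Omega N^2(1+\tau/\Omega).$$

By Cauchy-Schwarz with weights $\lambda_k$, the last term is bounded in modulus by $8\gamma(\Omega^{1/4}\tau^{1/2}+\Omega^{-1/4}\tau)$. For large $C$ we conclude that

$$\langle\Xi\rangle\ge\frac c4\mathcal D-\frac\tau4-P.$$

In the state $\psi^{\otimes n}$ we have $\tau=0$ and $\langle\Xi\rangle=\frac c2((N-n)^2-n)\int\psi^4\le0$. Therefore $\tau+c\mathcal D\le P\langle1+K_n\rangle$ in every state.

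Finally, the function $j(x)=\langle D_x\rangle$ satisfies $\|j\|_2^2\le PN\langle1+K_n\rangle$ and $\|j'\|_2\le PN$. Hence $\|j\|_\infty\le PN^{3/4}\langle1+K_n\rangle$. The remaining part of $\langle\hat n(x)\rangle-N\psi^2$ is at most

$$2\|b_x\Phi\|\|d_x\Phi\|+\|d_x\Phi\|^2\le PN^{1/2}\langle1+K_n\rangle.$$

This proves (10). $\Box$

### 6.2 Replacing one particle

Regard $\Psi_y=\Psi(y,\cdot)$ and $F_y=\Psi_y/\psi(y)$ as functions of $X\in\mathbb T^{N-1}$. Write $K=K_{N-1}$, and use square brackets for quadratic and bilinear forms. From (10),

$$|\gamma\varrho-\phi^2|\le P\varepsilon,\qquad\int\psi^2\|\partial_yF_y\|^2dy=\langle\mathcal T\rangle/N\le P/N.\tag{11}$$

Let $\Phi_*(X)=\|\Psi(\cdot,X)\|$. The kinetic energy lost by passing from $\Psi$ to $\Phi_*$, as in the inequality of [13], is

$$\mathcal A=\int\bigl(\|\nabla_X\Psi(\cdot,X)\|^2-|\nabla_X\Phi_*|^2\bigr)dX=\int H_{N-1}[\Psi_y]\,dy-H_{N-1}[\Phi_*].$$

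With $\mu_N=E_N-E_{N-1}$, we claim that

$$\mathcal A\le P/N,\qquad|\mu_N-\mu|\le P\varepsilon,\qquad\int K[\Psi_y]\,dy\le P\varepsilon .\tag{12}$$

Separating the first particle and using symmetry gives the identity

$$E_N=\mu+\frac1N\langle\mathcal T+2\Xi\rangle+\int\phi^2(\varrho-\psi^2)+\int H_{N-1}[\Psi_y]\,dy.\tag{13}$$

For normalized symmetric $\Phi$, the trial function $\psi\otimes\Phi$ gives

$$E_N\le\mu+\int\psi^2\bigl(c\langle\hat n\rangle_\Phi-\phi^2\bigr)+H_{N-1}[\Phi].\tag{14}$$

For $\Phi=\Phi_*$ we have $c\langle\hat n\rangle_\Phi\le\gamma\varrho$. The density terms in (13) and (14) then cancel, and (10) yields

$$\mathcal A\le-\frac1N\langle\mathcal T+2\Xi\rangle\le P/N.$$

Taking instead the ground state of $H_{N-1}$ in (14) gives $\mu_N\le\mu+P\varepsilon$. Equation (13) gives $\int K[\Psi_y]dy\le\mu_N-\mu+P\varepsilon$. Since $K\ge0$, the other two claims follow. $\Box$

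The Schrödinger equation now reads, in the weak sense,

$$\partial_y^2\Psi_y=(V+\phi^2-\mu+B_y)\Psi_y,\qquad B_y=K+c\,\hat n(y)-\phi(y)^2+\mu-\mu_N.\tag{15}$$

By (10), (12) and $N\ge\Lambda^{4p}$,

$$-\eta/4\le B_y\le2K+\eta/4.\tag{16}$$

## 7. A lower bound on the wave function in a barrier

Energy estimates do not resolve regions where $\psi$ is very small. There we bound an inverse moment of $\Psi$ instead.

Let $U\ge0$ be a symmetric Lipschitz function on $\mathbb T^{N-1}$. We claim that there is a function $r$ with

$$0\le r\le U,\qquad\|U-r\|^2\le8K[U]/\eta,\tag{17}$$

and with the following property. If $r\ne0$ and

$$\Theta(y)=\int r^4\,\Psi_y^{-2}\,dX,$$

then, on every interval where $\phi^2\le\eta/2$, the function $(\phi_-^2\Theta)^{-1/2}$ is concave in the coordinate $s=\int^y\phi_-^{-2}$.

Let $r$ minimize $K[r]-\frac\eta8\|r\|^2$ over symmetric $r\in H^1$ with $0\le r\le U$. Comparison with $U$ gives $\|U\|^2-\|r\|^2\le8K[U]/\eta$, which implies (17).

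Fix $y$ and put $g=r/\Psi_y$, $t=rg$ and $I=\int r^2|\nabla g|^2$. A small positive multiple of $rg^2$ may be subtracted from $r$ without violating the constraint. Hence $K[rg^2,r]\le\frac\eta8\|t\|^2$.

Picone's identity $|\nabla t|^2-\nabla(t^2/w)\cdot\nabla w=w^2|\nabla(t/w)|^2$, written out for $w=r$ and $w=\Psi_y$, gives

$$K[t]=K[rg^2,r]+I,\qquad B_y[r^4\Psi_y^{-3},\Psi_y]=B_y[t]-4I .$$

The first identity involves no division by $r$. Since $\|t\|^2=\Theta$, (16) implies

$$B_y[r^4\Psi_y^{-3},\Psi_y]\le2K[t]+\tfrac\eta4\Theta-4I\le\tfrac\eta2\Theta .$$

Now test (15) with $r^4\Psi_y^{-3}$ times a nonnegative function of $y$. With $Y=\int r^4\Psi_y^{-4}(\partial_y\Psi_y)^2dX$ we obtain, in the sense of measures,

$$\tfrac12\Theta''\ge3Y-(V+\phi^2-\mu+\eta/2)\Theta .$$

Also $\Theta'^2\le4\Theta Y$. Thus $u=\Theta^{-1/2}$ satisfies $u''\le(V+\phi^2-\mu+\eta/2)u$.

Where $\phi^2\le\eta/2$, (8) shows that the right side is at most $(V+\phi_-^2-\mu_{\gamma-\eta})u$. This means $(\phi_-^2(u/\phi_-)')'\le0$, which is the asserted concavity. $\Box$

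Suppose that $\phi^2\le\eta/2$ on $[y_1,y_2]$. If $r\le F_{y_i}$, then $\phi_-^2\Theta\le\gamma\|r\|^2$ at $y_i$, because $\phi_-\le\phi$. Concavity therefore gives

$$\Theta\le4\gamma\|r\|^2\phi_-^{-2}\quad\text{on the half of $[y_1,y_2]$ next to $y_i$, if } r\le F_{y_i},\tag{18}$$

$$\Theta\le\gamma\|r\|^2\phi_-^{-2}\quad\text{on all of $[y_1,y_2]$, if } r\le\min\{F_{y_1},F_{y_2}\}.\tag{19}$$

The halves are measured in the coordinate $s$. We put

$$R=\gamma\int\phi_-^{-2}=\frac1{(1-\eta/\gamma)f(\gamma-\eta)},\qquad\delta_0=N^{-1/8}+\frac{\sqrt R}N .$$

## 8. Bose-Einstein Condensation

### 8.1 Wells and barriers

A *barrier* is a component of $\{\phi^2<\eta/2\}$ in which $\phi^2$ falls below $\eta/8$. Since $\int\phi^2\ge2\eta$, it is a proper arc, and $\phi^2=\eta/2$ at its ends.

By (7), a barrier begins and ends with disjoint intervals of length $\xi=(\eta/8)^{1/2}\mu^{-3/2}$ on which $\phi^2\ge\eta/8$. Hence there are at most $P$ barriers. Inside these two intervals choose $I_1,I_2$, adjacent to the ends of the barrier, with

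$$\int_{I_i}\psi^2=m:=\frac{\xi\eta}{8\gamma}\ge1/P.$$

By (12) there are points $y_i\in I_i$ with $K[F_{y_i}]\le P\varepsilon$.

Remove $(y_1,y_2)$ from each barrier and call the rest of the ring $\mathcal W$. It consists of at most $P$ arcs on which $\phi^2\ge\eta/8$. On any arc $J$ with this property, (11) and Cauchy-Schwarz give

$$\Bigl\|\sup_{x,y\in J}|F_x-F_y|\Bigr\|^2\le P/N,\qquad\bigl|\|F_y\|^2-1\bigr|\le P\varepsilon\quad(y\in J).\tag{20}$$

### 8.2 Coherence across a barrier

We claim that for every barrier

$$\|F_{y_1}-F_{y_2}\|^2\le P\delta_0.\tag{21}$$

The proof has three steps.

*Two-particle amplitudes.* Let $A_i$ denote the operation $m^{-1}\int_{I_i}\psi(x)\,(\cdot)\,dx$ on the first variable of a function. Its norm is at most $P$. Put $G_i=A_i\Psi$, the average of $F_x$ over $I_i$. By (20), (12) and convexity,

$$\|G_i-F_{y_i}\|^2\le P/N,\qquad K[G_i]\le P\varepsilon .$$

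Write $X=(y,X')$ and define functions of $X'$ by

$$g_{ij}=G_i(y_j,\cdot)/\psi(y_j)=A_iF_{y_j}.$$

Apply the last bound in (10), at the points $y_j$, to the states $G_1$, $G_2$ and $G_1-G_2$. This gives

$$\bigl|\|g_{ij}\|^2-1\bigr|\le P\varepsilon,\qquad\|G_1-G_2\|^2\le\|g_{11}-g_{21}\|^2+P\varepsilon .\tag{22}$$

By symmetry $A_2G_1=A_1G_2$, and hence $\|g_{21}-g_{12}\|^2\le P/N$.

Let $r_i$ be the function of Section 7 for $U=F_{y_i}$, and set $w=\min\{A_2r_1,A_1r_2\}$. By (17),

$$0\le w\le\min\{g_{21},g_{12}\},\qquad\|g_{21}-w\|^2\le P\varepsilon,\qquad\|w\|^2\ge1-P\sqrt\varepsilon.\tag{23}$$

*The angle.* Let $\vartheta(y,X')=\arctan(G_2/G_1)$. By symmetry,

$$\mathcal A=(N-1)\int\min_{\alpha\in\mathbb R}\|\partial_y\Psi(\cdot,X)-\alpha\Psi(\cdot,X)\|^2dX.$$

Project the vector inside the norm onto the two orthonormal functions $m^{-1/2}\psi1_{I_i}$. Then (12) gives

$$\int(G_1^2+G_2^2)\,|\partial_y\vartheta|^2\,dy\,dX'\le P/N^2.\tag{24}$$

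Since $G_2(y,\cdot)=A_2\Psi_y$, two applications of Cauchy-Schwarz give

$$(A_2r_1)^4\le P\,G_2(y,X')^2\int r_1(x,X')^4\,\Psi_y(x,X')^{-2}dx .$$

The same holds with the indices 1 and 2 exchanged. Use the first inequality on the half of $[y_1,y_2]$ next to $y_1$, and the second on the other half. By (18),

$$\int dX'\int_{y_1}^{y_2}\frac{w^4}{G_1^2+G_2^2}\,dy\le PR .$$

Together with (24) and Cauchy-Schwarz, this yields

$$\int w^2\,|\vartheta(y_1,X')-\vartheta(y_2,X')|\,dX'\le P\sqrt R/N.\tag{25}$$

*From the angle to the norm.* For $\alpha,\beta\ge0$ we have

$$(\alpha-1)^2\le\alpha^2+\beta^2-2+16\,[\operatorname{arccot}\alpha-\arctan\beta]_+.\tag{26}$$

Indeed, we must bound $3-2\alpha-\beta^2$ by the last term. If it is positive, then $\alpha<3/2$, $\beta<\sqrt3$ and

$$0<3-2\alpha-\beta^2\le4(1-\sqrt{\alpha\beta})\le4(1-\alpha\beta).$$

Moreover $1-\alpha\beta=\sqrt{(1+\alpha^2)(1+\beta^2)}\,\sin(\operatorname{arccot}\alpha-\arctan\beta)$, and the square root is less than 4. This proves (26).

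Take $\alpha=g_{11}/w$ and $\beta=g_{22}/w$. By (23), $\operatorname{arccot}\alpha\le\vartheta(y_1)$ and $\arctan\beta\ge\vartheta(y_2)$. Multiply (26) by $w^2$ and integrate; the resulting pointwise inequality is trivial where $w=0$. Using (22), (23) and (25), we find

$$\|g_{11}-w\|^2\le\|g_{11}\|^2+\|g_{22}\|^2-2\|w\|^2+P\sqrt R/N\le P\delta_0 .$$

Now (23) and (22) give $\|G_1-G_2\|^2\le P\delta_0$, and (21) follows. $\Box$

### 8.3 The depletion

Fix $y_0\in\mathcal W$. Adding (20) and (21) around the ring gives

$$\Bigl\|\sup_{y\in\mathcal W}|F_y-F_{y_0}|\Bigr\|^2\le P\delta_0.\tag{27}$$

The depletion $1-\langle\psi,\Gamma\psi\rangle$ is the squared distance from $\Psi$ to the subspace $\psi\otimes L^2$. It is therefore at most $\int\|\Psi_y-\psi(y)F_{y_0}\|^2dy$.

The set $\mathcal W$ contributes at most $P\delta_0$. Outside $\mathcal W$ we have $\phi^2\le\eta/2$, and by positivity the integrand is at most

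$$\varrho+\psi^2\|F_{y_0}\|^2\le\eta/\gamma+P\varepsilon.$$

This proves (3). $\Box$

## 9. Superfluidity

For the upper bound, test (15) with $\Psi_y$, as in [13]. By (16), $u=\sqrt\varrho$ satisfies

$$u''\ge(V+\phi^2-\mu-\eta/4)u.$$

Where $\phi_+^2<\eta/2$, (8) shows that the right side is at least $(V+\phi_+^2-\mu_{\gamma+\eta})u$. There $u/\phi_+$ is convex in the coordinate $\int^y\phi_+^{-2}$, so it is bounded by its boundary values. Where $\phi_+^2\ge\eta/2$ we use (11) and $\phi\le\phi_+$. Altogether,

$$\gamma\varrho\le(1+P\varepsilon)\,\phi_+^2\quad\text{on }\mathbb T.\tag{28}$$

Restricting (2) to sums of one-particle functions gives Leggett's bound $\rho_{\rm s}/\rho\le(\int\varrho^{-1})^{-1}$ [14]. With (28), this is the upper bound in (4).

For the lower bound, minimize each term in (2) over one variable with the others fixed. For any function $r(X)\ge0$, Cauchy-Schwarz then gives

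$$\frac{\rho_{\rm s}}\rho\ge\int\Bigl(\int\Psi_y(X)^{-2}dy\Bigr)^{-1}dX\ge\frac{\|r\|^4}{\iint r^4\Psi_y^{-2}\,dX\,dy}.\tag{29}$$

For each barrier, apply Section 7 to $U=\min\{F_{y_1},F_{y_2}\}$. This function satisfies $K[U]\le K[F_{y_1}]+K[F_{y_2}]\le P\varepsilon$. Let $r$ be the pointwise minimum of the resulting functions and of $\inf_{y\in\mathcal W}F_y$.

By (17) and (27), $\|r-F_{y_0}\|^2\le P\delta_0$. For every $y$,

$$\int r^4\Psi_y^{-2}dX\le(1+P\varepsilon)\,\gamma\,\phi_-(y)^{-2}.$$

On $\mathcal W$ this follows from $r\le F_y$ and (20), and elsewhere from (19). Thus (29) is at least $(1-\sqrt{P\delta_0})/R$, which is the lower bound in (4). $\Box$

## 10. Absence of Bose-Einstein condensation

We prove (5) by averaging over the background, in the spirit of Wegner's estimate [15]. In this section $\Psi$ is the ground state in the potential $V+W$. By (28) and (9), for every realization of $W$,

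$$\gamma\varrho\le(1+\Lambda^p\varepsilon)\phi_{\gamma+2\eta}^2.$$

In particular $\varrho\le2\kappa$ on the $k$ chosen cells.

Let $C_1,\dots,C_k$ be the closed arcs between these cells. Put

$$\zeta_j=\sum_{i/M\in C_j}\chi_i,\qquad Q_j=\sum_l\zeta_j(z_l),\qquad\Phi_j=(Q_j-\langle Q_j\rangle)\Psi.$$

The function $\zeta_j$ equals one on $C_j$, vanishes on the other arcs, and has slope $\pm M$ on two of the chosen cells. Hence

$$K_N[\Phi_j]=N\int\varrho\,\zeta_j'^2\le4MN\kappa .$$

Perturbation theory gives

$$2\langle\Phi_j,K_N^{-1}\Phi_j\rangle=-\sum_{i/M\in C_j}\partial_{t_i}\langle Q_j\rangle .$$

Since $0\le\langle Q_j\rangle\le N$, the average of the right side is at most $MN/\eta$. By Cauchy-Schwarz,

$$\mathbb E_W\|\Phi_j\|^4\le2M^2N^2\kappa/\eta.\tag{30}$$

Let $u$ and $v$ be normalized, with $u$ supported in $C_j$ and $v$ in the other arcs. The operator $O=a^\dagger(u)a(v)$ satisfies $[Q_j,O]=O$, so $|\langle O\rangle|\le2N\|\Phi_j\|$. The block of $\Gamma$ connecting $C_j$ to the other arcs thus has norm at most $2\|\Phi_j\|$.

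The norm of a positive $2\times2$ block operator is at most the sum of the norms of its diagonal blocks. Splitting the ring into the arcs and the cells, we get

$$\|\Gamma\|\le\max_j\int_{C_j}\varrho+2\sum_j\|\Phi_j\|+2\kappa .$$

With (30) this proves (5). $\Box$

## 11. Poisson obstacles

We first relate $\phi$ to the spacings between obstacles. Put $\ell_*=\pi/\sqrt\mu$.

On an interval of length $\ell>\ell_*$ free of obstacles, the sine arch of height $(\mu-\pi^2/\ell^2)^{1/2}$ is a subsolution, so it lies below $\phi$. With probability tending to one, the spacings longer than $1/\nu$ have total length at least $1/2$. Integrating the squares of the arches then gives

$$\gamma\le\mu\le\pi^2\nu^2+4\gamma.\tag{31}$$

*Runs of short spacings bound $f$ from below.* Let $\ell>\ell_*$. Suppose that some spacing is at least $\ell$, and that at most $j$ consecutive spacings are shorter than $\ell$. Then

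$$\int\phi^{-2}\le\frac{3\,(2+2\sigma\ell)^{j+1}}{\mu-\pi^2/\ell^2}.\tag{32}$$

Indeed, $\phi^2\ge\mu-\pi^2/\ell^2$ at all points whose distance from the obstacles is at least $\ell/2$. The other points form at most $1/\ell$ intervals $(x_0,x_1)$, each containing at most $j+1$ obstacles.

On such an interval $\phi''\le V\phi$. Hence $\phi\ge(\mu-\pi^2/\ell^2)^{1/2}(u_0+u_1)$, where $u_0,u_1$ solve $u''=Vu$ with boundary values $(1,0)$ and $(0,1)$. The Wronskian identity gives

$$\int_{x_0}^{x_1}(u_0+u_1)^{-2}=Z(x_1),\qquad Z''=VZ,\quad Z(x_0)=0,\quad Z'(x_0)=1.$$

The quantity $Z/\ell+Z'$ grows by at most a factor 2 on each free stretch, and by at most $1+\sigma\ell$ at each obstacle. Thus $Z(x_1)\le2\ell(2+2\sigma\ell)^{j+1}$, which proves (32).

*Such runs also suppress the density.* Let $0<\theta<1/2$, and suppose that $2j+1$ consecutive spacings lie in $[\theta\ell_*,(1-\theta)\ell_*]$. Then, on the middle spacing,

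$$\phi^2\le C_\theta\,\mu\,\bigl(C_\theta/(\sigma\ell_*)\bigr)^{2j}.\tag{33}$$

Indeed, $\phi''\ge-\mu\phi$, so on each of these spacings $\phi$ lies below the sinusoid with the same boundary values. This also bounds the inward derivatives at the ends. The jump of $\phi'$ at an interior obstacle $z_i$ is $\sigma\phi(z_i)$. Therefore

$$\sigma\phi(z_i)\le C_\theta\ell_*^{-1}\max\{\phi(z_{i-1}),\phi(z_i),\phi(z_{i+1})\}.$$

Iterating this $j$ times and using $\phi^2\le\mu$ proves (33).

### 11.1 The case $\gamma\sim\nu^2$

We prove statement 4. By (31), $q$ stays away from 0 and 1, and $\ln\Lambda=O(\ln\nu)=o(\ln N_c)$. By (8), $\mu_{\gamma\pm2\eta}=\mu(1+o(1))$.

In $n$ independent trials with success probability $q'\in(0,1)$, the longest run of successes has length $(1+o(1))\ln n/\ln(1/q')$ in probability [16]. We apply this to the independent exponential spacings. The run through the point where the ring is closed has bounded length in probability and can be ignored. Since $\mu$ is random, we use the result on a finite net of values of $\nu\ell_*$, together with monotonicity in the thresholds.

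A spacing is shorter than $(1+\theta)\ell_*$ with a probability that tends to $q$ as $\theta\to0$. The same is true of the probability that it lies in $[\theta\ell_*,(1-\theta)\ell_*]$. We take $\nu\to\infty$ first and then $\theta\to0$. The constants $C_\theta$ are negligible because $\sigma/\nu\to\infty$.

From (32), applied at coupling $\gamma-2\eta$,

$$\int\phi_{\gamma-2\eta}^{-2}\le N_c^{2+o(1)}.\tag{34}$$

Next divide the ring into $k$ equal parts, with $k$ fixed. By (33), each part contains a spacing of length at least $\nu^{-1-o(1)}$ on which

$$\phi_{\gamma+2\eta}^2\le\gamma N_c^{-2+o(1)}.\tag{35}$$

By (9), these two estimates imply $f(\gamma\pm\eta)=N_c^{-2+o(1)}$ in the potential $V+W$, uniformly in $0\le W\le\eta$. For $N\ge N_c^{1+\epsilon}$ we therefore have $\delta\to0$, and (3) and (4) give the first assertion.

Each spacing in (35) contains a grid cell. We can thus apply (5) with $\kappa=N_c^{-2+o(1)}$ and, by (7) and (31), with $\lambda\le{\rm const.}/k$. For $N_c^\epsilon\le N\le N_c^{1-\epsilon}$ this gives

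$$\mathbb E_WN_0/N\le{\rm const.}/k+o(1).$$

Since $k$ is arbitrary, the second assertion follows. $\Box$

To compare with (1), let $\zeta$ be the sum of the $\zeta_j$ over consecutive arcs that carry about half the mass. The trial function $(\zeta-\int\zeta\psi^2)\psi$ shows that $e_1-e_0\le N_c^{-2+o(1)}$. The right side of (1) therefore exceeds one unless $N\ge N_c^{6-o(1)}$.

### 11.2 The other regimes

Take $\eta=1$. Under the standard conditions, (31) gives $\Lambda\le\gamma^3$ with probability tending to one. Statements 1 and 2 then sharpen the conclusions of [1] as follows, with $\rho_{\rm s}$ defined at fixed $N$.

- BEC is complete for all $N\ge\gamma^{25p}f(\gamma-1)^{-1/2}$.
- In the regimes where $f\to0$, such as $\gamma\lesssim\nu^2$ [1], we have $\rho_{\rm s}/\rho\to0$ for all $N\ge\gamma^{12p}$.
- In the regime $\gamma\gg(\sigma\nu)^2$, where $f\to1$ [1], BEC and superfluidity are both complete for all $N\ge\gamma^{25p}$.

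If $\gamma\ge\nu^{2+\epsilon}$, take $\ell=2\pi/\sqrt{\gamma-1}$ in (32). A union bound gives $j\le2/\epsilon$ with probability tending to one. Hence $f(\gamma-1)^{-1}\le4(2+2\sigma)^{1+2/\epsilon}$, and a particle number polynomial in $\gamma$ and $\sigma$ suffices for complete BEC.

## 12. Summary

For bosons on a ring, complete BEC persists down to a superfluid fraction of order $N^{-2}$, up to a power of the chemical potential and uniformly in the external potential. In this range the exact superfluid fraction lies between the GP values at slightly smaller and slightly larger coupling. For Poisson obstacles with $\gamma\sim\nu^2$, formula (6) gives the particle number above which the condensate is stable under weak perturbations.

The results have limitations. The loss of BEC below $N_c$ is proved in the presence of the background $W$, whose amplitude may be any negative power of $\nu$. We have not proved it for $W=0$. The exponent $p$ and the term $N^{-1/8}$ are not optimized, and for a fixed potential (1) has the better rate in $N$. All statements concern the ground state.
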